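\documentclass{amsart}

\usepackage{a4wide,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}

\def\cO{\mathcal O}

\title{The complexity of sequences with constant number of return words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how far the number of return words controls the factor complexity $C(n)$ of an infinite word.
If no factor of a recurrent word has more than $m$ return words, then $C(n)=O(n^{1+\log_2m})$, and this exponent is optimal up to a factor of order $\log\log m$.
The complexity need not be linear even if the number of return words is constant: for every $m\ge4960$, we construct a word in which every factor has exactly $m$ return words and $C(n)\ge n^{1+\varepsilon}$ for all large $n$, where $\varepsilon>0$ is an absolute constant.
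\end{abstract}

\maketitle

\section{Introduction}
There are two classical ways to measure the simplicity of an infinite word by counting.
One can count its factors of length $n$, which gives the complexity $C(n)$.
One can also count the return words of a factor, i.e., the different words leading from one of its occurrences to the next.
Return words go back to Durand~\cite{Durand}, who used them to describe primitive substitutive sequences.
At the bottom of the scale the two measures agree: by a theorem of Vuillon~\cite{Vuillon}, every factor has exactly two return words if and only if $C(n)=n+1$ for all $n$.

Balkov\'a, Pelantov\'a and Steiner~\cite{BPS} say that a word has the property $R_m$ when each of its factors has exactly $m$ return words.
Arnoux-Rauzy words~\cite{JusVui} and codings of regular interval exchanges~\cite{VuIET} are examples.
It is shown in~\cite{BPS} that $R_m$ is equivalent to $C(n)=(m-1)n+1$ for uniformly recurrent words without weak bispecial factors, and that $R_3$ always implies $C(n)=2n+1$.
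These results became part of the theory of neutral and dendric words~\cite{Tree,DoPe}, and Gheeraert, Goulet-Ouellet, Leroy and Stas~\cite{GGLS} proved that dendric words are exactly those whose sets of return words are bases of the free group.
On the other hand, \cite{BPS} contains a word with property $R_4$ whose complexity is not $3n+1$, and asks for a description of $R_m$ when $m\ge4$.

The word in this example is fixed by a primitive substitution, so its complexity is still $O(n)$.
It is natural to expect that this much always survives.
Indeed, a closing remark of Durand~\cite[Section~6.3]{Durand} announces that $C(n+1)-C(n)$ is bounded as soon as the prefixes of a uniformly recurrent word have a bounded number of return words.
Other conditions for linear complexity are discussed in~\cite{DLR}.
Donoso, Durand, Maass and Petite~\cite{DDMP} showed that finite topological rank is compatible with superlinear complexity, but this hypothesis concerns a single sequence of tower partitions and not the return words of all factors.

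We show that the correct statement has ``polynomial'' in place of ``linear''.
In Section~\ref{bounded}, we prove that a recurrent word with at most $m$ return words for each factor satisfies
$$
C(n)\le4m^2(n+1)^{1+\log_2m},
$$
and we give examples reaching an exponent of order $\log m/\log\log m$.
In particular, the statement announced in~\cite[Section~6.3]{Durand} is false.

Our main result, Theorem~\ref{main}, is that the exact property $R_m$ does not restore linearity either.
For every $m\ge4960$, there is a word satisfying $R_m$ with
$$
C(n)\ge n^{1+\varepsilon}\quad\text{for all large }n,
$$
where $\varepsilon>0$ does not depend on $m$.
Thus the link between $R_m$ and linear complexity, which is exact for $m=2$ and $m=3$, fails for large $m$ even along subsequences of lengths.

The difficulty is that $R_m$ imposes one equation for every factor.
We regard words as walks in graphs and transform them by moves which create only a few new factors, whose return words can be counted exactly.
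Three elementary moves are described in Section~\ref{simple}; one of them is the elementary substitution of Arnoux and Rauzy~\cite{ArRa}.
The main move, in Section~\ref{compression}, replaces many vertices by two.
As in the example of~\cite{BPS}, the contributions of weak and strong bispecial factors, in the sense of Cassaigne~\cite{Cass}, cancel each other.
In Section~\ref{construction}, we create an arbitrarily long chain of vertices and then compress it along a binary tree.
A tree of depth $k$ yields $2^k$ right special factors of a common length which is only exponential in $k$.

\section{Basic definitions}\label{Preliminaries}

Let $u=u_0u_1\cdots$ be an infinite word over a finite alphabet.
A finite word $w$ of length $|w|$ is a {\em factor} of $u$ if $w=u_i\cdots u_{i+|w|-1}$ for some $i$, and $i$ is then an {\em occurrence} of $w$.
The word $u$ is {\em recurrent} if all factors have infinitely many occurrences, and {\em uniformly recurrent} if each factor occurs with bounded gaps.
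When $i<k$ are successive occurrences of $w$, the word $r=u_i\cdots u_{k-1}$ is a {\em return word} of $w$ and $rw$ is a {\em complete return word}.
A recurrent word satisfies $R_m$ if all factors have exactly $m$ return words.
This includes the empty word, whose return words are the letters.

The {\em complexity} $C(n)$ is the number of factors of length $n$.
A factor $w$ is {\em right special} if $wa$ and $wb$ are factors for two different letters $a,b$.
Suffixes of right special factors are right special, and $C(n+1)-C(n)$ is at least the number of right special factors of length $n$.

\section{Words with at most $m$ return words}\label{bounded}

\subsection{A polynomial upper bound}
A factor of length $n$ can be located by choosing a return word about $\log_2n$ times.

\begin{thm}\label{upper}
Let $m\ge2$. If every factor of a recurrent word $u$ has at most $m$ return words, then $C(n)\le4m^2(n+1)^{1+\log_2m}$ for all $n\ge0$.
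\end{thm}

\begin{proof}
Let $x$ be a factor of length $n$ and let $w_0$ be the empty word, which occurs $n+1$ times in $x$.
As long as $x$ contains at least two different complete return words of $w_i$, let $w_{i+1}$ be one of those with the fewest occurrences in $x$.
Then $w_{i+1}$ occurs in $x$, but at most half as often as $w_i$.
The process therefore stops after at most $\log_2(n+1)$ steps, at a word $w$ with at most one complete return word in $x$.
Each step has at most $m$ outcomes, so there are at most $2(n+1)^{\log_2m}$ possibilities for $w$.

Fix $w$, and extend a sufficiently late occurrence of $x$ to the nearest occurrences of $w$ which are not contained in it.
We obtain a factor $r'r^kr''w$, where $r',r,r''$ are return words of $w$ and $x$ contains $w$ exactly $k+1$ times.
If $k=0$ or $r=r'$, then $x$ is determined by $r'$, $r''$ and the position of the last $w$ in $x$.
Otherwise, $r'w$ occurs in $r'r^kr''w$ only as a prefix and possibly as a suffix, so that $r'r^kr''w$ is a prefix of a complete return word of $r'w$.
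Then $x$ is determined by $r'$, this complete return word and the position of the first $w$ in $x$.
Each case gives at most $m^2(n+1)$ words~$x$.
\end{proof}

\subsection{Complexity of large degree}
The exponent in Theorem~\ref{upper} has almost the right order.

\begin{proposition}\label{degree}
There is $c>0$ such that, for all large $m$, some uniformly recurrent binary word has at most $m$ return words for each factor and satisfies
$$
\limsup_{n\to\infty}\frac{\log C(n)}{\log n}\ge\frac{c\log m}{\log\log m}.
$$
\end{proposition}

\begin{proof}
Fix a binary word $\mu$ which begins and ends with $0$, avoids $1^5$ and contains all binary words of length $4$.
For $b\ge2$, choose distinct words $\beta_0,\ldots,\beta_b\in\{00,10\}^*$ of the same length $O(\log b)$.
Define morphisms by $\sigma_i(x)=1^5\mu\beta_ix0$ for $x\in\{0,1\}$.
We call $\sigma_i(x)$ a {\em block} of index $i$.
All blocks have the same length $\ell=O(\log b)$, and in a concatenation of blocks the word $1^5$ marks their beginnings.
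Put
$$
v_0=\sigma_0(0),\qquad v_k=\sigma_1(v_{k-1})\cdots\sigma_b(v_{k-1}),\qquad\tau_k(x)=v_k\,\sigma_0(x)\qquad(k\ge1).
$$
For positive integers $k_1,k_2,\ldots$, the words $u^{(p)}=\lim_{q\to\infty}\tau_{k_p}\cdots\tau_{k_q}(1)$ are uniformly recurrent concatenations of blocks.
The word $v_k$ contains the $b^k$ different words $\sigma_{i_1}\cdots\sigma_{i_k}(0)$, $1\le i_1,\ldots,i_k\le b$.
Hence $u^{(1)}$ satisfies $C(L\ell^{k_p})\ge b^{k_p}$, where $L=|\tau_{k_1}\cdots\tau_{k_{p-1}}(0)|$.
If $k_p$ grows fast enough, then the upper limit in the statement is at least $\log b/\log\ell$.
It remains to bound the number of return words by $O(b^3\ell^4)$.

The {\em context} of an occurrence in $v_k$ consists of the two preceding and the two following letters, with blanks beyond the ends of $v_k$.
Select the occurrences of a word $w$ whose context lies in a prescribed set, and call the words leading from one selected occurrence to the next {\em gaps}.
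We claim that there are $O(b^3\ell^4)$ different gaps, uniformly in $k$, $w$ and the set of contexts.
This is trivial for $k=0$.
If $|w|\ge2\ell$ and $w$ contains blocks of different indices, then it occurs only once.
If $|w|\ge2\ell$ and all its blocks have index $i$, then $w=y\sigma_i(w')y'$ with $|y|,|y'|<\ell$.
The selected occurrences of $w$ then correspond to the occurrences of $w'$ in $v_{k-1}$ with context in some set, the number of gaps is the same, and we use induction.
Let now $|w|<2\ell$.
All but $O(b\ell)$ gaps join two occurrences which lie, with their contexts, in the same part $\sigma_i(v_{k-1})$.
Such an occurrence lies with its context in $\sigma_i(z)$ for some $z$ with $|z|\le4$, and every block contains $z$.
These gaps are therefore factors of the image of two blocks under some $\sigma_i$, which proves the claim.

Finally, let $w$ be a factor of $u^{(p)}=\tau_k(u^{(p+1)})$, where $k=k_p$.
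If $w$ contains a block of index $0$, then its position modulo $|\tau_k(0)|$ is determined, and $w$ has as many return words as a shorter factor of $u^{(p+1)}$.
We may thus assume that it contains no such block.
Each occurrence of $w$ then lies in a copy of $v_k$, or begins or ends in a block of index $0$.
The return words coming from two occurrences in the same copy of $v_k$ are bounded by the claim.
The others begin and end at $O(\ell)$ possible positions modulo $|\tau_k(0)|$.
They lie in the image of two blocks under $\tau_k$, because $w$ occurs in $\tau_k(z)$ for some $z$ of length $2$.
Hence there are $O(b^2\ell^4)$ of them.
\end{proof}

\section{Simple facts for return words in graphs}\label{simple}

For the rest of the article, we fix an integer $s\ge0$ and put
$$
d=88,\qquad m=57(d-1)+1+s=4960+s.
$$
Only the set of factors matters for counting return words, so we treat uniformly recurrent words as two-sided whenever this is convenient.

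\subsection{Return words of a set of letters}
Let $u$ be uniformly recurrent and let $S$ be a nonempty set of letters.
A {\em complete return word of $S$} is a factor of length at least $2$ whose first and last letters, and no others, belong to $S$.
We denote their number by $N(S)$ and set
$$
h(S)=\frac{N(S)-\#S-s}{d-1}.
$$
Thus a letter $x$ has $m$ return words if and only if $h(\{x\})=57$.
For neutral words, $N(S)-\#S$ does not depend on $S$, see Dolce and Perrin~\cite{DoPe}.
For our words it does, and the construction consists in keeping track of it.

\begin{definition}
A letter $x$ is a {\em pivot} with {\em centre} $axb$, where $a,b\ne x$ are letters, if $axb$ is a factor and every occurrence of $x$ is preceded by $a$ or followed by $b$.
\end{definition}

\begin{lemma}\label{add}
We have $h(S\cup\{x\})=h(S)$ in each of the following cases.
\begin{itemize}
\item[(a)] For some $a\in S$, the letter $x$ is always preceded by $a$, or always followed by $a$.
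\item[(b)] The letter $x$ is a pivot with centre $axb$, and $a,b\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\notin S$. We show that $N$ increases by one.
For (a), suppose by symmetry that $x$ is always preceded by $a$.
Erase the first letter of those complete return words of $S$ which begin with $ax$, and keep the others.
This gives each complete return word of $S\cup\{x\}$ other than $ax$ exactly once.
For (b), the word $axb$ splits into $ax$ and $xb$.
In the other complete return words of $S$, erase the first letter if they begin with $ax$ and the last letter if they end with $xb$.
This is a bijection onto the remaining complete return words of $S\cup\{x\}$.
\end{proof}

\subsection{Walks and moves}
Our graphs are finite and directed, with loops and multiple edges.
A {\em walk} in a graph is a uniformly recurrent infinite path which uses every edge.
We write it as a word in which vertices and edges alternate, so both vertices and edges are letters.
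The {\em length} of a path is its number of edges.
By Lemma~\ref{add}, the value $h(S)$ does not change if we add to $S$ an edge incident with a vertex of $S$, or a pivot vertex whose two central edges join it to vertices of $S$.

A {\em move} is a map $\varphi$ from a graph to another one, which sends vertices to vertices and edges to paths of positive length with the corresponding endpoints, and which turns a walk $u$ into a walk $u'$.
We write $h'$ for the function $h$ of $u'$.
A factor $w'$ of $u'$ is {\em inherited} if there is a nonempty factor $w$ of $u$, with the same number of return words, such that the occurrences of $w'$ are, up to a fixed shift, the images of the occurrences of $w$.
We always verify this by {\em decoding}: $w'$ determines the factor $w$ which produces it, together with its own position relative to the image of $w$.
The complete return words of $w'$ are then decoded in the same way, and they correspond bijectively to those of $w$.

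\begin{definition}
A move is {\em admissible} for $u$ if every nonempty factor of $u'$ is inherited or has $m$ return words.
\end{definition}

A composition of admissible moves is admissible.

\subsection{Three elementary moves}
Let $W$ be a set of new vertices.
In a {\em pinching}, some edges are replaced by paths whose inner vertices lie in $W$, in such a way that each vertex of $W$ is visited $d$ times in total.
The edges of these paths, called {\em pieces}, are new and all different.

\begin{lemma}\label{pinch}
After a pinching, all nonempty factors except the vertices of $W$ are inherited.
If $S$ is a set of old vertices, $W'\subseteq W$, and $F$ is the set of old edges whose paths visit $W'$, then
$$
h'(S\cup W')=h(S\cup F)+\#W'.
$$
\end{lemma}

\begin{proof}
A piece determines the old edge and the position in its path, which gives the decoding.
Exactly $d\,\#W'-\#F$ complete return words of $S\cup W'$ join two visits to $W'$ within the path of one old edge.
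The others correspond bijectively to the complete return words of $S\cup F$.
\end{proof}

Let $a$ be a loop at a vertex $v$.
The {\em slide} along $a$ keeps the graph and sends each edge $e\ne a$ ending at $v$ to the path $ea$.
In other words, each maximal factor $v(av)^k$, $k\ge0$, becomes $v(av)^{k+1}$.
To {\em saturate} $v$ means to slide along all loops at $v$, one after the other.
Saturations of different vertices commute.

\begin{lemma}\label{saturate}
After the saturation of $v$, the following holds.
\begin{itemize}
\item[(a)] Every nonempty factor is inherited or has as many return words as $v$ has in $u$.
\item[(b)] The vertex $v$ is a pivot with centre $ava$, where $a$ is the loop used last.
\item[(c)] If $S$ contains no loop at $v$, then $h'(S)=h(S)$. Otherwise, $h'(S)=h'(S\cup\{v\})$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider one slide along $a$.
It clearly makes $v$ a pivot with centre $ava$.
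A factor other than $v$ is decoded by erasing $v$, renaming $a$ as $v$, and putting $a$ between adjacent letters $v$.
If $a\notin S$, then $h(S)$ is unchanged: the complete return words stay the same when $v\in S$, and are transformed injectively when $v\notin S$.
This gives (a), (b) and the first part of (c).
If $a\in S$, then $h(S)=h(S\cup\{v\})$ holds after the slide, by Lemma~\ref{add}.
Later slides along loops outside $S$ change neither side.
\end{proof}

The proof of (c) uses nothing about the letters other than $v$ and its loops.
It remains valid if some occurrences of these other letters are renamed.

Finally, let $a\ne b$ be vertices, $e$ an edge from $a$ to $b$, and $f$ an edge from $b$ to $a$.
The {\em twist} erases $e$ and $f$ and inserts two new vertices: $z^+$ in every position which follows $a$ or precedes $b$, and $z^-$ in every position which follows $b$ or precedes $a$.
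Thus $a$ becomes an edge from $z^-$ to $z^+$, and $b$ an edge from $z^+$ to $z^-$.
As a move, the twist sends the vertices $a,b$ to $z^+,z^-$ and the edges $e,f$ to $b,a$, and it appends $a$ (resp.\ $b$) to every other edge ending at $a$ (resp.\ $b$).

\begin{lemma}\label{twist}
After a twist, all nonempty factors except $z^+$ and $z^-$ are inherited, and these two vertices are pivots with centres $az^+b$ and $bz^-a$.
For a set $S$ of other vertices, $h'(S)=h(S)$ if $S\ne\emptyset$, and
$$
h'(S\cup\{z^+\})=h'(S\cup\{z^-\})=h'(S\cup\{z^+,z^-\})=h(S\cup\{a,b\}).
$$
\end{lemma}

\begin{proof}
To decode, erase $z^\pm$ and restore $e$ in $ab$ and $f$ in $ba$.
In particular, $h$ is unchanged on $S$ and on $S\cup\{a,b\}$.
The pivot property holds by construction, so the first three values equal $h'(S\cup\{a,b\})$ by Lemma~\ref{add}.
\end{proof}

A pivot vertex which is not itself saturated or twisted remains a pivot under these moves.
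A pinched central edge is just replaced by its first or last piece.

\section{Compression}\label{compression}

Pinching increases the number of vertices.
We now describe a move which decreases it.

\subsection{Definition of the move}
We need words in which each admissible pair of letters occurs once.

\begin{lemma}\label{design}
Let $I$ and $J$ be sets of $p$ letters, not necessarily disjoint, and let $\Lambda$ be a set of $d-p\ge2j$ further letters.
Consider a $d$-regular bipartite multigraph between $I$ and $J$ with $j$ marked edges, in which every pair in $I\times J$ is joined by an unmarked edge.
Then one can assign to each edge, with ends $a\in I$ and $b\in J$, a word $a\lambda b$ with $\lambda\in\Lambda^*$, such that every word of $(I\cup\Lambda)(J\cup\Lambda)$ occurs exactly once in these words, and the word of each marked edge contains all letters of $\Lambda$.
\end{lemma}

\begin{proof}
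For each pair $(a,b)$, give the word $ab$ to one unmarked edge.
The remaining multigraph is $(d-p)$-regular, so by K\H onig's theorem it has a proper edge colouring with colours in $\Lambda$.
Give the word $axb$ to an edge of colour $x$.
Now all words of $IJ\cup I\Lambda\cup\Lambda J$ occur once.

Identify $\Lambda$ with $\mathbb Z/(d-p)\mathbb Z$ and split it into $j$ classes, each containing two consecutive residues.
The pairs $xy$ with $y-x$ in the $i$-th class form a connected Eulerian digraph on $\Lambda$.
In the word of the $i$-th marked edge, replace the colour $x$ by the sequence of vertices of an Eulerian circuit of this digraph from $x$ to $x$.
\end{proof}

Note that each letter of $\Lambda$ occurs exactly $d$ times in these words.

\begin{definition}\label{patch}
A {\em patch} of a walk consists of disjoint sets of vertices $Z$, $Y=\{y_1,\ldots,y_t\}$ and $X=\{x_1,\ldots,x_4\}$, with $j=\#Z$ and $t+4\le j\le d/3$, such that:
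\begin{itemize}
\item Every vertex of $Z\cup Y$ has $d$ incoming and $d$ outgoing edges, including at least $2j$ loops. The vertex $y_1$ may carry $s$ additional loops, called {\em spare loops}.
\item Every vertex of $Y\cup X$ is a pivot whose two central edges join it to $Z$.
\item The edges at a vertex of $Y$ are loops or join it to $Z$. The only edges between $Z$ and the complement of $Z\cup Y$ are the central edges of $x_1,\ldots,x_4$.
\end{itemize}
The vertices $x_i$ are the {\em ports} of the patch.
\end{definition}

The compression replaces a patch by the following graph $\Gamma(j,t)$, with vertices $P$, $M$, $O_1,\ldots,O_t$ and ports $x_1,\ldots,x_4$.
There are $j$ edges from $M$ to $P$, $d-j$ loops at each of $P$ and $M$, and $d-1$ loops at each $O_a$.
Moreover, there are $j$ {\em channels} from $P$ to $M$: the $t$ paths $P\to O_a\to M$, the four paths $P\to x_i\to M$, and $j-t-4$ single edges.
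The spare loops are transferred to $O_1$, and the edges not incident with $Z\cup Y$ are kept.
We proceed in three stages.

\medskip\noindent{\em Saturation.}
Saturate all vertices of $Z$.

\medskip\noindent{\em Routing.}
A {\em link} is a non-spare edge with both ends in $Z\cup Y$, or the centre of a port, viewed as a single edge from $Z$ to $Z$.
Exactly $d$ links start, and $d$ links end, at each vertex of $Z\cup Y$.
We distribute the links incident with $Z$ among channels $1,\ldots,j$.
Each channel receives two loops of each vertex of $Z$.
For $a\le t$, channel $a$ receives all links between $Z$ and $y_a$.
Channel $t+i$ receives the centre of $x_i$.
So far, no channel has more than $d$ links starting in $Z$.
As there are $jd$ such links, we can distribute the remaining ones so that each channel has exactly $d$ links starting in $Z$.
It then also has exactly $d$ links ending in $Z$.

\medskip\noindent{\em Coding.}
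For $a\le t$, take two new letters $c_a,c'_a$.
Put $c_{t+i}=c'_{t+i}=x_i$, and for $a>t+4$ take one new letter $c_a=c'_a$.
We apply Lemma~\ref{design}, with disjoint new alphabets $\Lambda_P,\Lambda_M,\Lambda_1,\ldots,\Lambda_t$, to the following multigraphs.
\begin{itemize}
\item $I=Z$, $J=\{c_1,\ldots,c_j\}$. A link of channel $a$ starting at $z\in Z$ joins $z$ to $c_a$.
\item $I=\{c'_1,\ldots,c'_j\}$, $J=Z$. A link of channel $a$ ending at $z\in Z$ joins $c'_a$ to $z$.
\item $I=\{c_a,y_a\}$, $J=\{c'_a,y_a\}$, for each $a\le t$. The edges are the links of channel $a$ and the non-spare loops at $y_a$, where a start in $Z$ is read as $c_a$ and an end in $Z$ as $c'_a$.
\end{itemize}
In each of them, we mark one loop of each vertex of $Z$.
The hypotheses of the lemma hold by the routing.
Writing $\lambda_P,\lambda_M,\lambda_a$ for the words obtained for a given link of channel $a$ (or loop at $y_a$), we define its {\em code} by
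$$
\begin{array}{ll}
z\,\lambda_P\,c_a\,\lambda_M\,z' & \text{for a link from $z$ to $z'$, $a>t$,}\\
z\,\lambda_P\,c_a\,\lambda_a\,c'_a\,\lambda_M\,z' & \text{for a link from $z$ to $z'$, $a\le t$,}\\
z\,\lambda_P\,c_a\,\lambda_a\,y_a,\quad y_a\,\lambda_a\,c'_a\,\lambda_M\,z',\quad y_a\,\lambda_a\,y_a & \text{for the links incident with $y_a$.}
\end{array}
$$
In the saturated walk, replace each link which is an edge by its code without the first and last letter.
Replace the two central edges of each port by the words $\lambda_P$ and $\lambda_M$ in the code of its centre.
Call the resulting word $\tilde u$.

To obtain the walk $u'$, insert $P$ after each letter of $Z\cup\Lambda_P$ and $M$ before each letter of $Z\cup\Lambda_M$.
For $a\le t$, insert $O_a$ after each letter of $\{c_a,y_a\}\cup\Lambda_a$, and insert $O_1$ after each spare loop.
Finally, insert new edges $g_i$ in $Px_i$ and $g'_i$ in $x_iM$.
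The patch has become $\Gamma(j,t)$: the letters of $Z$ are now the edges from $M$ to $P$, and $y_a$ is a loop at $O_a$.
As a move, the coding sends the vertices of $Z$ to $P$ and $y_a$ to $O_a$, and the image of an edge ending at $z\in Z\cup Y$ ends with the edge $z$.
The whole move is defined in terms of the graph and the central edges of the ports only.

\subsection{Return words after a compression}
A single condition makes all the new counts correct.

\begin{proposition}\label{compress}
After the compression of a patch, the following holds.
\begin{itemize}
\item[(a)] Each port $x_i$ is a pivot with centre $g_ix_ig'_i$.
\item[(b)] We have $h'(Z)=h(Z)$. If $S$ is a set of vertices outside the patch and $\cO\subseteq\{O_1,\ldots,O_t\}$, then $h'(S)=h(S)$ for $S\ne\emptyset$, and
$$
h'(S\cup\{P,M\}\cup\cO)=h(S\cup Z)+2-j+t-\#\cO.
$$
\item[(c)] If $h(Z)=56$, then all vertices of $\Gamma(j,t)$ have $m$ return words. If moreover all vertices of $Z$ have $m$ return words in $u$, then the compression is admissible.
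\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{saturate}, we may let $u$ denote the walk after the saturation.
Let $e_ix_ie'_i$ be the centre of $x_i$ in $u$.
For $a\le t$, let $n_a$ be the number of links from $Z$ to $y_a$ and $s_a$ the number of spare loops at $y_a$.
Then $y_a$ has $d-n_a+s_a$ loops, and channel $a$ has $d-n_a$ links from $Z$ to $Z$.

No word of length $2$ occurs twice in the codes.
Hence every factor of length $2$ of $\tilde u$ determines the edge of $u$ from which it comes and its position there.
In particular, if it contains $x_i$, then it determines whether this $x_i$ is an old occurrence or lies in the replacement of another link.
In the second case, $x_i$ is surrounded by $g_i$ and $g'_i$ in $u'$.
In the first case, it is preceded by $g_i$ exactly when it was preceded by $e_i$, and followed by $g'_i$ exactly when it was followed by $e'_i$.
This proves (a), without using that the vertices of $Y$ are pivots.
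It also shows that every factor of $u'$ containing two letters of $\tilde u$ can be decoded.
The same is true of factors containing a letter of $u$ other than a port.
Up to extensions by forced letters, only the following factors remain:
\begin{equation}\label{new}
\text{the new letters of $\tilde u$};\qquad x_i,\ g_ix_i,\ x_ig'_i,\ g_ix_ig'_i;\qquad P,\ M,\ O_a.
\end{equation}

(b) Decoding gives $h'(Z)=h(Z)$ and $h'(S)=h(S)$.
Put $A=S\cup Z\cup Y\cup X$ and $A'=S\cup\{P,M,O_1,\ldots,O_t\}\cup X$.
The non-spare edges incident with $Z\cup Y$ give $d(j+t)+4$ complete return words of $A$, and the edges of $\Gamma(j,t)$ give $d(2+t)+4$ complete return words of $A'$.
Both sets have one more for each spare loop, and their remaining complete return words are the same.
Thus $h'(A')=h(A)+2-j$.
By Lemma~\ref{add}, this is the required formula for $\#\cO=t$.

If we remove $O_a$ from $\cO$, then we lose the $d+1+s_a$ complete return words given by the edges at $O_a$, and we gain the passages from $P$ to $M$ through $O_a$.
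Of these, $d-n_a$ come from links from $Z$ to $Z$.
The others correspond to the complete return words of $Z$ through $y_a$.
Since $y_a$ is a pivot, these are given by its centre and by its $d+n_a+s_a-2$ non-central edges, one for each.
We thus gain $2d-1+s_a$ words, and $h'$ increases by $1$.

(c) Lemmas~\ref{saturate} and~\ref{add} give the following fact.
\begin{itemize}
\item[$(*)$] If $F$ consists of vertices of the patch and edges incident with $Z\cup Y$, and contains a loop at each vertex of $Z$, then $h(F)=h(Z)=56$, that is, $N(F)-\#F+d=m$.
\end{itemize}
We show that all factors in (\ref{new}) have $m$ return words.
The complete return words listed in each case are different, because they can be decoded.

A new letter of $\tilde u$ occurs $d$ times in the codes.
Let $F$ be the set of edges whose replacement contains it.
By the routing and the marking, $(*)$ applies to $F$.
The letter has $d-\#F$ complete return words within one replacement and $N(F)$ others, hence $m$ in total.

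For a port $x_i$, let $F_0$ consist of the $d-1$ links of channel $t+i$ other than the centre of $x_i$.
The occurrences of $x_i$, $g_ix_i$ and $x_ig'_i$ in $u'$ correspond to the occurrences in $u$ of the letters of $F_0\cup\{x_i\}$, $F_0\cup\{e_i\}$ and $F_0\cup\{e'_i\}$ respectively.
These sets have $d$ elements, so they have $m$ complete return words by $(*)$.
For $g_ix_ig'_i$, rename $x_i$ as $\hat x$ in each occurrence of $e_ix_ie'_i$ in $u$.
The relevant set is then $F_0\cup\{\hat x\}$.
As $\hat x$ is always preceded by $e_i$, Lemmas~\ref{saturate} and~\ref{add} give
$$
h(F_0\cup\{\hat x\})=h(F_0\cup Z\cup\{e_i,\hat x\})=h(Z),
$$
and we conclude in the same way.

The vertex $P$ has $d-j$ return words given by loops.
Each of its other return words runs from the start of a channel to the next letter of $Z$, and these correspond bijectively to the complete return words of $Z$ in $u$.
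The total is $d-j+N(Z)=m$.
The vertex $M$ is symmetric.

Finally, let $F$ consist of $y_a$ and the $d-n_a$ links from $Z$ to $Z$ in channel $a$.
The vertex $O_a$ has $d-1+s_a$ return words given by loops.
The others run from $c'_a$ to the next $c_a$, and correspond bijectively to the complete return words of $F$ which are not loops at $y_a$.
By $(*)$, the total is
\[
(d-1+s_a)+N(F)-(d-n_a+s_a)=N(F)-\#F+d=m.\qedhere
\]
\end{proof}

\section{Property $R_m$ with superlinear complexity}\label{construction}

\subsection{A family of moves of one graph}
Let $K$ be the following graph with $36$ vertices.
It consists of a {\em core} $\Gamma(28,24)$, with $s$ spare loops at $O_1$, and a {\em satellite} $\Gamma(8,0)$.
Each of the eight ports carries $d-25$ loops, and each port of the core is joined to the corresponding port of the satellite by $24$ edges in each direction.
The names $P,M,O_a,x_i$ refer to the core.
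Apart from the spare loops, all vertices have $d$ incoming and $d$ outgoing edges.
We consider three conditions on a walk in $K$.
\begin{itemize}
\item[(K1)] The ports $x_1,x_2$ are pivots whose central edges join them to $P$ and $M$.
\item[(K2)] The set $E$ of the $28$ edges from $M$ to $P$ satisfies $h(E)=56$, and $h(\{P,M\}\cup\cO)=54-\#\cO$ for all $\cO\subseteq\{O_1,\ldots,O_{24}\}$.
\item[(K3)] Every vertex has $m$ return words.
\end{itemize}

For each integer $D\ge1$, we define a move $\Phi_D$ from $K$ to $K$ in five steps.
Along the way we compute its effect on a walk satisfying (K1)--(K3), with $h$ always referring to the current walk.

\medskip\noindent{\em Step 1.}
Pinch the edges of $E$ so that each visits the new vertices $w_1,\ldots,w_{12}$ in this order.
One of them visits each $w_i$ exactly $d-27$ times in a row, and the others once.
Then $w_i$ has $d-28$ loops.
Put $V=\{P,M,w_1,\ldots,w_{12}\}$.
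By Lemmas~\ref{pinch} and~\ref{add}, we have $h(\{w_i\})=57$ and $h(V\cup\cO)=66-\#\cO$.

\medskip\noindent{\em Step 2.}
Choose four disjoint sets $T_1,T'_1,T_2,T'_2$, each consisting of $24$ non-spare loops, which we call {\em tracks}.
Each set has one loop at each vertex of $V$ and one loop at each of ten vertices $O_a$, namely for
$$
1\le a\le10,\qquad2\le a\le11,\qquad12\le a\le21,\qquad13\le a\le22
$$
respectively.
Saturate the vertices of $V\cup\{O_1,\ldots,O_{22}\}$, using a track last at each of them.
Let $\tau_i$ be the loop at $P$ in $T_i$.
Lemmas~\ref{saturate} and~\ref{add} give
\begin{equation}\label{tracks}
h(T_i)=h(T'_i\cup\{\tau_i\})=56,\qquad h(T_i\cup T'_i)=55,\qquad h(T_1\cup T'_1\cup T_2\cup T'_2)=44.
\end{equation}

\medskip\noindent{\em Step 3.}
Let $r=3\cdot2^D$, and take new vertices $a_{i,k},b_{i,k}$ for $i\in\{1,2\}$ and $0\le k\le r+1$.
Pinch the tracks so that those of $T_i$ visit $a_{i,0},\ldots,a_{i,r+1}$ and those of $T'_i$ visit $b_{i,r+1},\ldots,b_{i,0}$, in these orders, except that $\tau_i$ visits $a_{i,k}(b_{i,k}a_{i,k})^{d-24}$ in place of each $a_{i,k}$.
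Each new vertex is visited $d$ times, and has $m$ return words by (\ref{tracks}) and Lemma~\ref{pinch}.
Moreover $h(\{a_{i,k},b_{i,k}\})=55+2=57$.

Now twist each pair $a_{i,k},b_{i,k}$.
By Lemma~\ref{twist}, the resulting pivots $z^\pm_{i,k}$ have $m$ return words.
Each of them carries $d-25$ loops, and for $i=1,2$ they form a chain
$$
z^-_{i,0}\rightleftarrows z^+_{i,0}\overset{24}{\rightleftarrows}z^-_{i,1}\rightleftarrows z^+_{i,1}\overset{24}{\rightleftarrows}\cdots\overset{24}{\rightleftarrows}z^-_{i,r+1}\rightleftarrows z^+_{i,r+1}.
$$
Here the unlabelled arrows are the central edges, and the others stand for $24$ edges in each direction.
Only the two ends of a chain are joined to the rest of the graph.

We group the vertices with $1\le k\le r$ into $2^D$ {\em cells}, each consisting of the twelve vertices $z^\pm_{1,k},z^\pm_{2,k}$ for three consecutive values of $k$.
By (\ref{tracks}) and Lemmas~\ref{pinch} and~\ref{twist},
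\begin{equation}\label{cells}
h(B)=44+\#B\quad\text{for every nonempty union $B$ of cells.}
\end{equation}

\medskip\noindent{\em Step 4.}
There are $36+12+8=56$ vertices outside the cells.
Let $X$ consist of the four vertices $z^+_{i,0},z^-_{i,r+1}$, let
$$
(y_1,\ldots,y_{24})=(O_1,\ldots,O_{22},x_1,x_2),
$$
and let $Z$ consist of the other $28$ vertices.
This is a patch.
Indeed, every vertex of $Z\cup Y$ has at least $d-32=56$ non-spare loops, and no two vertices of $Y$ are adjacent.
The vertices $x_1,x_2$ are pivots by (K1).
For $a\le22$, the vertex $O_a$ is a pivot by Lemma~\ref{saturate}; its central edges are the last and the first piece of a track, and they join it to the ends of a chain.

An edge leaving the patch is a piece of a track, and the walk follows this track until it meets the patch again.
Hence a complete return word of $Z\cup Y\cup X$ is determined by its first edge.
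There are $56d+s$ such edges, so $h(Z)=h(Z\cup Y\cup X)=56$.
Compress this patch.
The result is the new core, and (\ref{cells}) still holds.

\medskip\noindent{\em Step 5.}
Each cell is a patch with $j=8$ and $t=0$, whose ports are its four outermost vertices.
By (\ref{cells}) and Lemma~\ref{add}, it satisfies $h(Z)=44+12=56$.
Compress all cells.
Each compression lowers both sides of (\ref{cells}) by $6$ if $B$ contains the cell, and changes nothing otherwise, by Proposition~\ref{compress}.
So (\ref{cells}) holds for the resulting $2^D$ copies of $\Gamma(8,0)$, which we call the cells of {\em level} $D$.

If there are $2^k$ cells of level $k\ge1$, then unite them in consecutive pairs.
Each union has twelve vertices.
It is again a patch with $j=8$, $t=0$ and $h(Z)=56$, where $Z$ includes the four former ports at which the two cells meet.
Compressing these unions gives the cells of level $k-1$, for which (\ref{cells}) holds again.
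The single cell of level $0$ is the new satellite, and the graph is again $K$.

\medskip
All choices above concern the graph only.
We fix them once for each $D$, and note that $\Phi_D$ fixes the vertex $P$.

\begin{lemma}\label{round}
If a walk in $K$ is the image of a walk under a composition of three moves $\Phi_D$, then it satisfies {\rm(K1)--(K3)}, and every $\Phi_D$ is admissible for it.
\end{lemma}

\begin{proof}
The image of any walk satisfies (K1), because Proposition~\ref{compress}(a) uses only that the ports are pivots.
The computation $h(Z)=56$ in Step~4 uses only (K1).
By Proposition~\ref{compress}(b), the image of a walk satisfying (K1) therefore satisfies (K2).
The other values of $h$ computed above use only (K1) and (K2).
Under these conditions, every vertex has $m$ return words when it is created, and keeps this number as long as it remains a vertex.
All vertices of the final graph come from compressions, so the image satisfies (K3).
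If (K3) holds from the start, then every saturated vertex has $m$ return words, and all steps are admissible by Lemmas~\ref{pinch}--\ref{twist} and Proposition~\ref{compress}.
\end{proof}

\subsection{The limit word}
We next check that the moves $\Phi_D$ mix the edges.

\begin{lemma}\label{primitive}
The image of a closed path of positive length under a composition of four moves $\Phi_D$ contains every edge of $K$.
\end{lemma}

\begin{proof}
If a closed path visits a vertex which is then saturated, its image contains the loop used last.
If it also visits another vertex, then its image contains all loops at the saturated vertex.
In a compression, every visited vertex of $Z\cup Y$ becomes an edge of the image.
Moreover, the codes of the loops at any one vertex of $Z$ cover all edges of $\Gamma(j,t)$ outside $Z\cup Y$.

It follows that a closed path visits $Z$ in Step~4, unless it consists of loops at $x_1$ or at $x_2$.
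In this exceptional case, its image consists of loops at $O_{23}$ or at $O_{24}$.
So, after two moves, the path contains an edge from $M$ to $P$.
In the third move it acquires the four tracks at $P$, hence it visits all $z^\pm_{i,k}$, and its image visits every vertex of $K$.
In the fourth move it acquires all tracks and spare loops and visits all vertices at each stage, so its image contains every edge.
\end{proof}

Let $D_1,D_2,\ldots$ be positive integers.
By compactness, there are infinite paths $u^{(0)},u^{(1)},\ldots$ in $K$, starting at $P$, with $u^{(p-1)}=\Phi_{D_p}(u^{(p)})$ for all $p\ge1$.
The graph $K$ has $36d+s<m$ edges.
Let $\pi$ subdivide one edge so that there are exactly $m$ edges, and let $u$ be the sequence of edges of $\pi(u^{(0)})$.

\begin{proposition}\label{Rm}
For every choice of $D_1,D_2,\ldots$, the word $u$ satisfies $R_m$.
\end{proposition}

\begin{proof}
Any $36$ consecutive edges contain a closed path, so each $u^{(p)}$ contains every edge with bounded gaps, by Lemma~\ref{primitive}.
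The move $\Phi_D$ sends an edge starting at $P$ to a path of length at least $2$ starting at $P$.
Hence any prefix of $u^{(p)}$ lies in the image of the first edge of $u^{(q)}$ for large $q$, and occurs with bounded gaps.
Thus all $u^{(p)}$ are walks, and by Lemma~\ref{round} all the moves between them are admissible.

Suppose that a nonempty factor of $u^{(0)}$ does not have $m$ return words.
Then it is inherited from a factor of $u^{(q)}$ for every $q$.
The distance between two of its successive occurrences is therefore the length of the image of a closed path under $\Phi_{D_1}\cdots\Phi_{D_q}$.
By Lemma~\ref{primitive} and the growth of the edges starting at $P$, the least such length tends to infinity with $q$, a contradiction.

Omitting the vertices and subdividing an edge do not change the number of return words of nonempty factors.
The empty word has $m$ return words because $u$ has $m$ letters.
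\end{proof}

\subsection{Right special factors}
From now on, paths are written as sequences of edges.
Pinchings, slides, twists, codings and $\pi$ have the following two properties.
\begin{itemize}
\item[(M1)] Different edges leaving the same vertex have images with different first edges.
\item[(M2)] The last two edges of the image of a path determine the last edge of the path.
\end{itemize}
For codings, both follow from the fact that no word of length $2$ occurs twice in the codes.
For the other moves, they are immediate from the definitions.
By (M1), the image of a right special factor is right special.

We say that a move has {\em distortion} at most $\ell$ on a set of paths if, whenever the images of two of these paths have a common suffix of length $k\ell$, the paths have a common suffix of length $k$.
By (M2) and induction on $k$, each of the moves listed above has distortion at most $\max(2,\max_e|\varphi(e)|)$ on all paths.
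Bounds on the distortion multiply under composition.

Call a path in a cell {\em inner} if it begins and ends at vertices which are not ports, and passes through ports only along their centres.
An inner path is a sequence of links, and it stays inner when two cells are united.
A compression sends it to an inner path with at least twice as many links, since the image of each link contains a channel and an edge from $M$ to $P$.

\begin{lemma}\label{special}
There is an absolute constant $Q\ge2$ with the following property.
Let $p\ge2$, and let $\pi\Phi_{D_1}\cdots\Phi_{D_{p-2}}$ have distortion at most $\ell$.
If $k\ge0$ and $Q^{k+1}\ell\le n\le2^{D_p}$, then $u$ has at least $2^k$ right special factors of length $n$.
\end{lemma}

\begin{proof}
In Step~5, from one level to the next, two inner paths are changed by at most two compressions.
These involve boundedly many slides and codes of bounded length.
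When a further move $\Phi_D$ is applied to inner paths of the satellite, they are changed only by the saturation of the six vertices of the satellite and by the coding in Step~4.
In both situations, the distortion is at most an integer $Q\ge2$ which depends neither on $D$ nor on $s$.

Consider Step~5 of the move $\Phi_{D_p}$ applied to $u^{(p)}$, and note that $k\le D_p$.
In a cell of level $D_p$, an edge from $M$ to $P$ is right special, since it is followed by each loop at $P$.
For each cell of level $k$, choose such an edge in one of the cells of level $D_p$ from which it is formed.
At level $k$, the images of the chosen edges are $2^k$ inner paths lying in different cells, so their last edges are different.
Their images in $u$ are right special factors of length at least $2^{D_p}\ge n$.
The map from level $k$ to $u$ has distortion at most $Q^k\cdot Q\cdot\ell\le n$ on inner paths.
Hence the suffixes of length $n$ of these factors are all different.
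\end{proof}

The lower bound on $n$ in Lemma~\ref{special} does not involve $D_{p-1}$.
The ranges of lengths given by consecutive values of $p$ can therefore be made to overlap, which yields our main result.

\begin{thm}\label{main}
There is an absolute constant $\varepsilon>0$ such that, for every $m\ge4960$, some uniformly recurrent word satisfies $R_m$ and has complexity $C(n)\ge n^{1+\varepsilon}$ for all large $n$.
\end{thm}

\begin{proof}
Take $s=m-4960$.
For $p\ge2$, let $\ell_p\ge p$ be an integer bounding the distortion of $\pi\Phi_{D_1}\cdots\Phi_{D_{p-2}}$.
Since $\ell_{p+1}$ depends only on $D_1,\ldots,D_{p-1}$, we can choose the integers $D_p$ recursively so that $2^{D_p}\ge(Q\ell_{p+1})^2$.
The resulting word $u$ satisfies $R_m$ by Proposition~\ref{Rm}.

For every large $n$, there is $p\ge2$ with $(Q\ell_p)^2\le n<(Q\ell_{p+1})^2$.
Let $k$ be the largest integer with $Q^k\le\sqrt n$.
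Then $Q^{k+1}\ell_p\le n\le2^{D_p}$, and Lemma~\ref{special} gives
$$
C(n+1)-C(n)\ge2^k\ge\tfrac12\,n^{2\varepsilon},\qquad\text{where }\varepsilon=\frac1{4\log_2Q}.
$$
Summing over $n$ proves the theorem.
\end{proof}

\noindent{\it Remarks.}
\begin{itemize}
\item
We have not tried to optimize $\varepsilon$ or the bound $4960$.
By~\cite{Vuillon,BPS}, the least $m$ for which $R_m$ allows superlinear complexity is at least $4$.
\item
The words of Proposition~\ref{degree} have complexity of arbitrarily large degree, but we only bound their numbers of return words.
We do not know whether arbitrarily large degrees also occur among the words satisfying $R_m$, as $m$ grows.
\end{itemize}

\end{document}
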